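\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Newton's Law from Contaminants of Arbitrary Strength in an Interacting Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The attraction between contaminants in a condensate has been proposed as an origin of gravity. Earlier derivations of a $1/r$ potential of this kind use an ideal gas, a classical field approximation, or perturbation theory in the coupling. Here the $1/r$ law is proved for an infinite, three-dimensional condensate of hard-core lattice bosons with $SU(2)$ symmetry, without any of these approximations. For finitely many contaminant potentials of any shape and finite strength, at any density $0<\rho<1$, the interaction energy is $-G\sum_{i<l}M_iM_l/r_{il}$ up to an error $O((\ln R/R)^{7/6})$, where $R$ is the least separation. Here $G=(1-\rho)/2\pi\rho$ and $M_i=\rho\,dE_i/d\rho$, with $E_i$ the exact energy of contaminant $i$ alone. Repulsive contaminants have positive mass, which equals their energy up to an explicit self-gravity correction. The law extends to contaminants with internal quantum structure for almost every condensate state, and becomes a Yukawa law when the condensate has a gap. The theory is static and nonrelativistic.
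\end{abstract}

\section{The Theory on a Lattice Field}

Oshmyansky \cite{Osh} suggested that gravity is a ``contaminant in condensate'' (CIC) effect, in which matter acts as a potential on a condensate filling space. The $1/r$ energy was obtained there from a one-dimensional Casimir sum, and in three dimensions from a postulated propagator. The main obstacle to deriving it is self-interaction. An ideal condensate does give a Newtonian force \cite{FG,PP}, but the usual repulsion between bosons screens it \cite{BK,DSE} and leaves an $r^{-7}$ tail \cite{FHE}. We use a strongly interacting condensate in which a symmetry prevents this screening.

Place hard-core bosons $a_x$ on $\mathbb Z^3$, with $n_x=a_x^*a_x\in\{0,1\}$. The lattice spacing and hopping energy are set to one. The Hamiltonian is a sum over nearest-neighbour bonds $\beta=\{x,y\}$:
\begin{equation}
H_0=\sum_\beta h_\beta,\qquad
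h_{xy}=(a_x^*-a_y^*)(a_x-a_y)-2n_xn_y=1-S_{xy},
\end{equation}
where $S_{xy}$ exchanges the states of two sites. Thus $h_{xy}/2$ is a projection. This is the Heisenberg ferromagnet written as a Bose gas \cite{MM}.

For every one-site unit vector $\omega$, the product $\Omega=\bigotimes_x\omega$ is a ground state. Up to phases,
\begin{equation}
\omega=\sqrt{1-\rho}\,|0\rangle+\sqrt\rho\,|1\rangle,\qquad
\omega^\perp=-\sqrt\rho\,|0\rangle+\sqrt{1-\rho}\,|1\rangle .
\end{equation}
It has density $\rho$. It is a condensate for $0<\rho<1$, since $\langle a_x^*a_y\rangle=\rho(1-\rho)$ for all $x\ne y$.

Excitations are annihilated by $b_x=|\omega\rangle\langle\omega^\perp|_x$ and counted by $\nu_x=b_x^*b_x$ and $N=\sum_x\nu_x$. The exchange does not depend on the basis, so for any $x\neq y$:
\begin{equation}\label{hb}
(b_x^*-b_y^*)(b_x-b_y)=h_{xy}+2\nu_x\nu_y .
\end{equation}
A vector is called local if it differs from $\Omega$ on finitely many sites only. The Hilbert space is the completion of the local vectors. They form a core for $H_0$, because $H_0$ commutes with $N$ and $0\le H_0\le12N$.

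A contaminant at $x_i$ is any self-adjoint operator $V_i$ acting on a finite-dimensional internal space of its own and on the sites of $A_i=\{x:|x-x_i|_1\le r_0\}$. The main example is a potential, $V_i=\sum_xv_i(x-x_i)n_x$. We fix finitely many contaminants and vary only their positions. Write $r_{il}=|x_i-x_l|$ and $R=\min_{i\ne l}r_{il}$. The full Hamiltonian is:
\begin{equation}
H=H_0+m^2N+V,\qquad V=\sum_iV_i,\qquad 0\le m\le1 .
\end{equation}
The symmetric theory has $m=0$, and $m>0$ gives the condensate a gap. Let $E(m)=\inf\operatorname{spec}H$, and let $E_i(m)$ be the same quantity with only contaminant $i$ present. The CIC energy is:
\begin{equation}
U(m)=E(m)-\sum_iE_i(m).
\end{equation}

The charge of a contaminant measures how its energy changes when the condensate is rotated. For $z\in\mathbb C$ put:
\begin{equation}
B_i=\sum_{x\in A_i}b_x,\qquad
V_i(z)=e^{\bar zB_i-zB_i^*}\,V_i\,e^{zB_i^*-\bar zB_i}.
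\end{equation}
By symmetry, $\mathcal E_i(z)=\inf\operatorname{spec}(H_0+V_i(z))$ is the energy of $V_i$ in the condensate built from $\omega_z=e^{zb^*-\bar zb}\omega$. We say that the contaminant has charge $q_i\in\mathbb C$ if:
\begin{equation}\label{charge}
\mathcal E_i(z)=E_i(0)+2\operatorname{Re}(\bar zq_i)+O(|z|^2).
\end{equation}
On $|z|<1$ the function $\mathcal E_i$ is an infimum of functions with uniformly bounded second derivatives. Hence $\mathcal E_i(z)-C|z|^2$ is concave for some $C$. By Alexandrov's theorem, a concave function has a second order expansion almost everywhere. Every contaminant therefore has a charge for almost every $\omega$. Section 3 shows that a potential has a charge at every density $0<\rho<1$.

\medskip\noindent\textbf{Theorem.} \emph{Suppose the contaminants have charges $q_i$. There are constants $C$ and $R_0$, independent of the positions and of $m\in[0,1]$, such that for $R\ge R_0$:}
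\begin{equation}\label{main}
\Big|\,U(m)+\sum_{i<l}\operatorname{Re}(\bar q_iq_l)\,\frac{e^{-mr_{il}}}{2\pi r_{il}}\,\Big|
\le C\Big(\frac{\ln R}{R}\Big)^{7/6}.
\end{equation}

\section{An Interacting Condensate Underlying Newton's Law?}

The proof uses the gap as an interpolation parameter. When $m$ is somewhat larger than $1/R$, the contaminants are shown to decouple. Below that value, $dE/d(m^2)=\langle N\rangle$, and $\langle N\rangle$ is shown to be given by a classical field. Integration over $m^2$ then gives (\ref{main}).

Until charges are used, constants depend only on the number of contaminants, on $r_0$ and on an upper bound for the $\|V_i\|$.

\paragraph{The ground state.}
Let $m>0$, so that $H$ is self-adjoint on the domain of $N$. Along a minimizing sequence $\langle N\rangle\le C/m^2$. Pass to a subsequence on which all local expectations converge. By Fatou's lemma, the limit state has $\sum_x\langle\nu_x\rangle<\infty$ and energy at most $E(m)$.

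Restrict the limit state to a box and extend it by $\omega$ outside. The probability of any excitation outside the box tends to zero as the box grows, so these density matrices are Cauchy in trace norm. The limit state is thus a density matrix of energy $E(m)$. Hence $H$ has a normalized ground state $\Psi$, and brackets now denote expectations in $\Psi$.

As an infimum over local vectors, $E$ is concave and nondecreasing in $m^2$ and continuous at $m=0$. The variational principle gives:
\begin{equation}\label{HF}
\frac{dE}{dm}=2m\langle N\rangle\quad\text{for almost every }m>0.
\end{equation}

\paragraph{An exact field equation.}
Put $K=H-E(m)\ge0$. We study the vector-valued field $u(x)=b_x\Psi$, as in the pull-through method of nonrelativistic field theory \cite{BFS}. Note that $\sum_x\|u(x)\|^2=\langle N\rangle$. From $b_xS_{xy}=S_{xy}b_y$ one finds $[h_{xy},b_x]=(h_{xy}-1)(b_x-b_y)$. Since $Ku(x)=[H,b_x]\Psi$, this gives:
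\begin{equation}\label{field}
(K+m^2-\Delta)u=\operatorname{div}F-j .
\end{equation}
Here $\Delta$ is the lattice Laplacian, $\operatorname{div}F(x)=\sum_{y\sim x}F_{xy}$, and:
\begin{equation}
F_{xy}=h_{xy}\big(u(x)-u(y)\big)=-F_{yx},\qquad j(x)=[b_x,V]\Psi .
\end{equation}
The source $j$ is bounded and supported in $A=\bigcup_iA_i$. The current $F$ comes from the self-interaction of the condensate.

Define $\sigma(x)=1_A(x)+\sum_{|y-x|\le1}\|u(y)\|^2$. Equation (\ref{field}) implies $\|Ku(x)\|^2\le C\sigma(x)$. Since $H_0\le K+C$, it follows that:
\begin{equation}\label{en}
\langle H_0\rangle\le C,\qquad \big(u(x),H_0u(x)\big)\le C\sigma(x).
\end{equation}
The second bound contains the total energy $H_0$, summed over all bonds. It has two consequences.

First, currents on different bonds are almost orthogonal. Orient the bonds and let $P_\beta=h_\beta/2$, so that $P_\beta F_\beta=F_\beta$. For disjoint $\beta,\gamma$ the projections commute, and so $(F_\beta,F_\gamma)=(P_\gamma F_\beta,P_\beta F_\gamma)$. For any numbers $g_\beta$ we then have:
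\[
2|g_\beta g_\gamma(F_\beta,F_\gamma)|\le|g_\beta|^2\|P_\gamma F_\beta\|^2+|g_\gamma|^2\|P_\beta F_\gamma\|^2 .
\]
If $\beta=\{x,y\}$, then $\|P_\gamma F_\beta\|\le2\|P_\gamma u(x)\|+2\|P_\gamma u(y)\|$. The sum of the squares over $\gamma$ is controlled by (\ref{en}). Each bond also meets eleven bonds, counting itself, and for these we use $\|F_\beta\|^2\le C\sigma(x)$. Therefore:
\begin{equation}\label{orth}
\Big\|\sum_\beta g_\beta F_\beta\Big\|^2\le C\sum_{\beta=\{x,y\}}|g_\beta|^2\big(\sigma(x)+\sigma(y)\big).
\end{equation}

Second, the excitations are dilute. Every vector $\phi$ obeys a lattice form of the Hoffmann-Ostenhof inequality \cite{HO}:
\begin{equation}\label{HO}
\big(\|\nu_x\phi\|-\|\nu_y\phi\|\big)^2\le(\phi,h_{xy}\phi).
\end{equation}
To see this, expand $\phi$ in the four states of $(\nu_x,\nu_y)$, with vector coefficients $\phi_{00},\dots,\phi_{11}$. The norms on the left are those of the pairs $(\phi_{10},\phi_{11})$ and $(\phi_{01},\phi_{11})$, and the right side is $\|\phi_{10}-\phi_{01}\|^2$.

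Take $\phi=u(x)$ and $f(y)=\|\nu_y\phi\|$, so that $f(y)^2=\langle\nu_x\nu_y\rangle$ for $y\neq x$. The Sobolev inequality $\|f\|_6\le C\|\nabla f\|_2$ on $\mathbb Z^3$, H\"older's inequality and (\ref{en}) give, for $g\ge0$:
\begin{equation}\label{dilute}
\sum_{y\ne x}g(y)\langle\nu_x\nu_y\rangle\le C\|g\|_{3/2}\,\sigma(x).
\end{equation}

\paragraph{Energy far from the contaminants.}
Let $d(x)=\min_i|x-x_i|_1$. For integers $r\ge r_0$ put $D_r=\{x:d(x)\le r\}$ and:
\[
T_r=\sum_{\beta\not\subset D_r}\langle h_\beta\rangle,\qquad
w_r=\sum_{d(x)=r}\langle\nu_x\rangle .
\]
Let $E^{(r)}(m)$ be the least energy of a state with no excitations outside $D_r$. One such state is obtained by tracing out the exterior sites of $\Psi$ and replacing each by $\omega$. A bond leaving $D_r$ at $x$ then has energy $\langle\nu_x\rangle$, and exterior bonds have none. Hence:
\begin{equation}\label{cut}
E(m)\le E^{(r)}(m)\le E(m)-T_r+6w_r .
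\end{equation}
In particular $T_r\le6w_r$.

For $0\le\mu\le1$ introduce the bounded weights $W_r=e^{\mu\min(r,R)}$ and $W(x)=W_{d(x)}$. Let $W(\beta)$ be the larger weight at the two ends of $\beta$, and put:
\[
\|u\|_W^2=\sum_xW(x)\|u(x)\|^2,\qquad X^2=1+\|u\|_W^2<\infty .
\]
Then $W(x)\le e^{\mu|x-y|_1}W(y)$ and $\sum_xW(x)\sigma(x)\le CX^2$. Summation by parts, with $W_{r+1}-W_r\le2\mu W_r$, gives:
\begin{equation}\label{HW}
\sum_\beta W(\beta)\langle h_\beta\rangle
\le C+\sum_{r\ge r_0}(W_{r+1}-W_r)T_r\le C(1+\mu X^2).
\end{equation}

\paragraph{Short and long wavelengths.}
Let $p_t$ be the kernel of $e^{t\Delta}$. Its Fourier transform is $e^{-t\varepsilon(k)}$, where $\varepsilon(k)=2\sum_{a=1}^3(1-\cos k_a)$ is comparable to $|k|^2$ on $[-\pi,\pi]^3$. For $t\ge1$ and $0\le\mu\le1$:
\begin{equation}\label{heat}
\sum_xe^{\mu|x|_1}\Big(t^{3/2}p_t(x)^2+t^{5/2}|\nabla p_t(x)|^2+t^{-1}|x|_1^2\,p_t(x)\Big)\le Ce^{C_1\mu^2t}.
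\end{equation}
For the first two terms, bound $e^{\mu|x|_1}$ by a sum of eight linear exponentials. Then use Plancherel's theorem and $\operatorname{Re}\varepsilon(k+i\eta)\ge\varepsilon(k)-C|\eta|^2$ for $|\eta|\le1$. The third term follows by the Schwarz inequality from the fourth and exponential moments of the random walk.

Fix $0<c_0\le1$ with $C_1c_0^2\le1$, and assume:
\begin{equation}\label{par}
\tau\ge1,\qquad\mu^2\tau\le1,\qquad\mu\le c_0m .
\end{equation}
The operator $K$ acts on the values of $u$ and $\Delta$ acts on its argument, so they commute. Solving (\ref{field}) gives $p_\tau*u=u_F+u_j$, where:
\begin{align}
u_F&=\int_0^\infty e^{-t(K+m^2)}\,p_{t+\tau}*\operatorname{div}F\,dt,\\
u_j&=-\int_0^\infty e^{-t(K+m^2)}\,p_{t+\tau}*j\,dt .
\end{align}
In $u_F$, move the divergence onto the heat kernel and apply (\ref{orth}) at each $x$. With $\|e^{-tK}\|\le1$, (\ref{heat}) and (\ref{par}), we obtain:
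\begin{align}
\|u_F\|_W&\le CX\int_0^\infty(t+\tau)^{-5/4}dt\le C\tau^{-1/4}X,\label{uF}\\
\|u_j\|_W&\le C\int_0^\infty e^{-m^2t/2}\,t^{-3/4}dt\le Cm^{-1/2}.\label{uj}
\end{align}

For the short wavelengths, Jensen's inequality and (\ref{hb}) give:
\[
\|u-p_\tau*u\|_W^2\le\sum_{x\ne y}W(x)\,p_\tau(x-y)\big(\langle h_{xy}\rangle+2\langle\nu_x\nu_y\rangle\big).
\]
Since $\|p_\tau\|_{3/2}\le\|p_\tau\|_2^{2/3}\le C\tau^{-1/2}$, the terms $\langle\nu_x\nu_y\rangle$ contribute at most $C\tau^{-1/2}X^2$ by (\ref{dilute}).

The other terms are handled by a standard path argument (compare \cite{CGS}). Join $x$ to $y$ by a path of $\ell=|x-y|_1$ bonds whose shape depends only on $y-x$. Then $S_{xy}$ is a product of exchanges along the path, each used at most twice. This gives $\|h_{xy}\Psi\|\le2\sum_{\rm path}\|h_\beta\Psi\|$, and so $\langle h_{xy}\rangle\le4\ell\sum_{\rm path}\langle h_\beta\rangle$. For fixed $y-x$, each bond lies on at most $\ell$ paths. Using (\ref{HW}) and (\ref{heat}), we conclude:
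\begin{equation}\label{high}
\|u-p_\tau*u\|_W^2\le C\tau(1+\mu X^2)+C\tau^{-1/2}X^2 .
\end{equation}

Adding (\ref{uF})--(\ref{high}) gives:
\[
X^2\le C_2(\tau+m^{-1})+C_2(\tau\mu+\tau^{-1/2})X^2 .
\]
Choose a constant $\tau\ge1$ with $C_2\tau^{-1/2}\le1/4$. Then choose $0<c\le c_0$ with $c^2\tau\le1$ and $C_2\tau c\le1/4$, and set $\mu=cm$. The last term is absorbed on the left, and for all $0<m\le1$:
\begin{equation}\label{IR}
\langle N\rangle\le\sum_xe^{cm\min(d(x),R)}\langle\nu_x\rangle\le\frac Cm .
\end{equation}
The same holds for a single contaminant, with $R$ kept as a parameter.

\paragraph{Decoupling.}
Take $R$ large and $r=\lfloor R/3\rfloor$. The set $D_r$ consists of one ball for each contaminant, with no bond joining two balls. Thus $E^{(r)}(m)=\sum_iE_i^{(r)}(m)$ exactly. Equations (\ref{cut}) and (\ref{IR}) give $|U(m)|\le Cm^{-1}e^{-cmR/3}$. Therefore:
\begin{equation}\label{dec}
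|U(m)|\le CR^{-2}\quad\text{for }m_*\le m\le1,\qquad m_*=\frac{9\ln R}{cR}.
\end{equation}
By (\ref{HF}) and (\ref{IR}), the functions $E$ and $E_i$ are uniformly Lipschitz in $m$. Hence:
\begin{equation}\label{rough}
\Big|E(m)-\sum_iE_i(0)\Big|\le Cm_*\quad\text{for }0\le m\le m_* .
\end{equation}
This remains true, with the same constant, if $V_i$ is replaced by $V_i(z)$.

\paragraph{The source is almost classical.}
From now on $0<m\le m_*$, and constants may also depend on those in (\ref{charge}). Put $Q_i=[B_i,V_i]$ and $\widetilde Q_i=Q_i-q_i$. In operator norm:
\[
V_i(z)=V_i+\bar zQ_i+zQ_i^*+O(|z|^2).
\]
Apply (\ref{rough}) once with $V_i(z)$ and once with $V_i$, and use (\ref{charge}). The result is an operator inequality, valid for $|z|\le1$:
\begin{equation}
K+\bar z\widetilde Q_i+z\widetilde Q_i^*\ge-C(m_*+|z|^2).
\end{equation}
Take $z$ real and then imaginary, of either sign and of modulus $\sqrt{m_*}$. This bounds the Hermitian and anti-Hermitian parts of $\widetilde Q_i$, and gives:
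\[
\big\|(K+m_*)^{-1/2}\widetilde Q_i(K+m_*)^{-1/2}\big\|\le Cm_*^{-1/2}.
\]
Applying this operator to $\Psi$, for which $K\Psi=0$, gives $\|(K+m_*)^{-1/2}\widetilde Q_i\Psi\|\le C$. For all $\lambda\ge0$ one has:
\[
(\lambda+m^2)^{-1/2}\le1+\frac{1+m_*/m}{\lambda+m_*},
\]
as is seen by treating $\lambda\le1$ and $\lambda\ge1$ separately. The spectral theorem now gives:
\begin{equation}\label{fluct}
\big(\widetilde Q_i\Psi,(K+m^2)^{-1/2}\widetilde Q_i\Psi\big)\le C\,\frac{m_*}{m}.
\end{equation}

\paragraph{The field is almost classical.}
Let $\Gamma_m$ be the kernel of $(m^2-\Delta)^{-1}$, and define:
\begin{equation}
u_{\rm cl}(x)=-\sum_iq_i\,\Gamma_m(x-x_i)\,\Psi .
\end{equation}
We use (\ref{uF}) and (\ref{high}) again, now with $\mu=0$ and $\tau=m^{-2/3}$. Since $X^2\le C/m$, they give $\|u-u_j\|^2\le Cm^{-2/3}$ in the unweighted norm.

To compare $u_j$ with $u_{\rm cl}$, note that $\sum_{x\in A_l}j(x)=Q_l\Psi$. In Fourier space:
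\[
\hat u_j(k)=-\frac{e^{-\tau\varepsilon(k)}}{K+m^2+\varepsilon(k)}\,\hat\jmath(k),\qquad
\hat\jmath(k)=\sum_le^{-ik\cdot x_l}(q_l+\widetilde Q_l)\Psi+O(|k|).
\]
There are three errors, with the following squared norms.
\begin{itemize}
\item The term $O(|k|)$ gives at most $C\int|k|^2\varepsilon^{-2}\,d^3k\le C$.
\item The terms $\widetilde Q_l\Psi$ give at most $Cm_*/m$. This follows from (\ref{fluct}) and $\int(\lambda+\varepsilon)^{-2}d^3k\le C\lambda^{-1/2}$.
\item On the terms $q_l\Psi$ the operator $K$ vanishes. Dropping the factor $e^{-\tau\varepsilon}$ turns them into $\hat u_{\rm cl}$, at a cost of $C\int(1-e^{-\tau\varepsilon})^2\varepsilon^{-2}d^3k\le C\sqrt\tau$.
\end{itemize}
Thus $\|u-u_{\rm cl}\|^2\le C(m^{-2/3}+m_*/m)$. Both $u$ and $u_{\rm cl}$ have norm at most $Cm^{-1/2}$, so:
\begin{equation}\label{N}
\langle N\rangle=\sum_{i,l}\bar q_iq_l\,(\Gamma_m*\Gamma_m)(x_i-x_l)+O\Big(m^{-5/6}+\frac{\sqrt{m_*}}{m}\Big).
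\end{equation}
The same argument applies to each contaminant alone, with the same $m_*$.

\paragraph{Integration over the gap.}
Define:
\[
Y(m)=U(m)+2\sum_{i<l}\operatorname{Re}(\bar q_iq_l)\,\Gamma_m(x_i-x_l).
\]
Differentiate, using (\ref{HF}) and (\ref{N}). The terms $i=l$ cancel against the one-body energies. The terms $i\ne l$ cancel because $d\Gamma_m/dm=-2m\,\Gamma_m*\Gamma_m$. For almost every $m\in(0,m_*)$ this leaves:
\begin{equation}\label{Y}
|Y'(m)|\le C\big(m^{1/6}+m_*^{1/2}\big).
\end{equation}

The local limit theorem for the random walk \cite{LL} states that, for $x\ne0$:
\[
\big|p_t(x)-(4\pi t)^{-3/2}e^{-|x|^2/4t}\big|\le C|x|^{-2}(1+t)^{-3/2}.
\]
Integration against $e^{-m^2t}dt$ gives, uniformly in $m\ge0$:
\begin{equation}\label{green}
\Gamma_m(x)=\frac{e^{-m|x|}}{4\pi|x|}+O(|x|^{-2}).
\end{equation}
By (\ref{dec}) and (\ref{green}), $Y(m)=O(R^{-2})$ for $m\ge m_*$. The function $Y$ is locally Lipschitz for $m>0$ and continuous at zero. Integrating (\ref{Y}) down from $m_*$ therefore gives $|Y(m)|\le Cm_*^{7/6}$ on all of $[0,1]$. Together with (\ref{green}), this proves the theorem. \hfill$\square$

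\medskip
The closest earlier result is the Suhl-Nakamura interaction between nuclear spins in a ferromagnet \cite{Suhl,Nak}. It has the spatial form in (\ref{main}) and is derived at second order in the coupling. Hiyane and Tajima \cite{HT} recently obtained Yukawa and Coulomb forces from Goldstone modes in quantum gases, working with the susceptibility of the medium. The idea that a Goldstone mode carries such a force belongs to these works. The theorem adds a proof at arbitrary coupling, the exact charges, and a bound on all remaining terms, including many-body forces. Defining a charge by the response of a body's energy to the ambient field follows Eardley's treatment of scalar-tensor gravity \cite{Ear}.

There is no conflict with the screening found by Berezhiani and Khoury \cite{BK}. Their range is inversely proportional to the speed of sound, which in their model vanishes only for the ideal gas. Here the symmetry makes it vanish in the presence of a hard core. The hard core also allows strongly attractive contaminants, which would collapse an ideal condensate \cite{BK,DSE}.

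\section{Physical Consequences}

In this section $m=0$ and $0<\rho<1$. The contaminants are potentials $V=\sum_xv(x)n_x$, with $v$ real and finitely supported. The energy of one such contaminant depends on $\omega$ only through the density, and is written $E_v(\rho)$.

\subsection{Universal Attraction at Every Density}

We first show that $E_v$ is convex. A polynomial is called stable if it has no zero when all its variables lie in the open upper half-plane. We use a theorem of Borcea, Br\"and\'en and Liggett \cite[Theorem 4.20]{BBL}. It states that if a stable polynomial has nonnegative coefficients and degree at most one in each variable, then every convex combination of it with its image under an exchange of two variables is stable.

Let $\Lambda$ be a box containing the support of $v$, and put $H_\Lambda=\sum_{\beta\subset\Lambda}h_\beta+V$. To a vector $\psi$ in the occupation basis assign the polynomial $\sum_{\eta\subset\Lambda}\psi(\eta)\prod_{x\in\eta}\zeta_x$. The constant vector $\mathbf 1$ gives $\prod_x(1+\zeta_x)$, which is stable.

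The operator $e^{-th_\beta}$ is a convex combination of the identity and an exchange. The operator $e^{-tV}$ multiplies each variable by a positive number. Both therefore preserve stability. By Trotter's formula and Hurwitz's theorem, the polynomial of $e^{-tH_\Lambda}\mathbf 1$ is stable. Its coefficients are positive. On setting all variables equal to $\zeta$, it thus becomes $\kappa\prod_{s=1}^{|\Lambda|}(\zeta+\alpha_s)$ with $\kappa,\alpha_s>0$. Since $H_\Lambda$ conserves particle number:
\begin{equation}
(\Omega,e^{-tH_\Lambda}\Omega)=\kappa\prod_{s=1}^{|\Lambda|}\big(\rho+\alpha_s(1-\rho)\big).
\end{equation}
This is log-concave in $\rho$. As $\Lambda$ grows, $H_\Lambda$ converges to $H$ on a core and is uniformly bounded below. Hence the left side converges to $Z_t=(\Omega,e^{-tH}\Omega)$, which is also log-concave.

A local unit vector $\phi$ satisfies $|\phi(\eta)|\le C_\phi\Omega(\eta)$ in all large boxes, and $e^{-tH_\Lambda}$ has nonnegative entries. With Jensen's inequality this gives:
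\[
C_\phi^{-2}e^{-t(\phi,H\phi)}\le Z_t\le e^{-tE_v(\rho)}.
\]
Therefore $E_v=-\lim_{t\to\infty}t^{-1}\ln Z_t$, and $E_v$ is convex.

At each density, convexity bounds $E_v$ from below by a supporting line. The concavity of $\mathcal E(z)-C|z|^2$, for real $z$, bounds it locally from above by a parabola through the same point. The two slopes must agree. Thus $E_v$ has a first order expansion with quadratic remainder at every density. The density of $\omega_z$ is $\rho+2\sqrt{\rho(1-\rho)}\operatorname{Re}z+O(|z|^2)$, so (\ref{charge}) holds with $q=\sqrt{\rho(1-\rho)}\,E_v'(\rho)$. The theorem becomes Newton's law:
\begin{equation}\label{newton}
U(0)=-G\sum_{i<l}\frac{M_iM_l}{r_{il}}+O\Big(\Big(\frac{\ln R}R\Big)^{7/6}\Big),
\end{equation}
with:
\begin{equation}
G=\frac{1-\rho}{2\pi\rho},\qquad M_i=\rho\,E_{v_i}'(\rho).
\end{equation}

Now let $v\ge0$ and $v\not\equiv0$, and put:
\[
\bar v=\sum_xv(x),\qquad\Phi=\max_x\,(\Gamma_0*v)(x).
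\]
The Schur test with the function $\sqrt v$ gives $\|\sqrt v\,(-\Delta)^{-1}\sqrt v\|\le\Phi$. Equivalently, $\sum vg^2\le\Phi\sum|\nabla g|^2$ for real, finitely supported $g$.

For a local unit vector $\phi$ write $\|n_x\phi\|=\sqrt\rho\,(1+g(x))$, so that $g$ has finite support. Inequality (\ref{HO}) holds equally with $n_x$ in place of $\nu_x$. Hence:
\[
(\phi,H\phi)\ge\rho\sum_xv(x)\Big(\frac{g(x)^2}\Phi+(1+g(x))^2\Big)\ge\frac{\rho\bar v}{1+\Phi}.
\]
The trial state $\Omega$ gives an upper bound, so that:
\begin{equation}\label{two}
\frac{\rho\bar v}{1+\Phi}\le E_v(\rho)\le\rho\bar v .
\end{equation}
In particular $E_v\to0$ as $\rho\to0$, and convexity gives $M=\rho E_v'\ge E_v>0$. Any two repulsive contaminants therefore have an attractive Newtonian tail, whatever their shapes and strengths.

Equation (\ref{newton}) can be compared with a result obtained by other means. The operator $-H_0$ generates the symmetric exclusion process, and $E_v$ is the decay rate of its survival probability. For large absorbing targets, macroscopic fluctuation theory predicts the rate $\mathcal C\arcsin^2\sqrt\rho$, where $\mathcal C$ is the capacity \cite{MVK,AM}. Two distant targets have capacity $\mathcal C_1+\mathcal C_2-\mathcal C_1\mathcal C_2/2\pi R+\cdots$. The resulting interaction agrees with (\ref{newton}) when the predicted one-body rates are inserted. Equation (\ref{newton}) also covers contaminants as small as one site, to which that theory does not apply.

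\subsection{Does Mass Equal Energy?}

The CIC proposal needs the source of the force to be energy, independently of how a body is composed. Let $v\ge0$ as above, and suppose $\Phi<1$. Repeat the last argument for holes, writing $V=\bar v-\sum_xv(x)(1-n_x)$ and $\|(1-n_x)\phi\|=\sqrt{1-\rho}\,(1+g(x))$. Since $g^2/\Phi-(1+g)^2\ge-1/(1-\Phi)$, we find:
\[
E_v(\rho)\ge\bar v-\frac{(1-\rho)\bar v}{1-\Phi}.
\]
Convexity and $E_v\le\bar v$ then give:
\[
E_v'(\rho)\le\frac{\bar v-E_v(\rho)}{1-\rho}\le\frac{\bar v}{1-\Phi}.
\]
Combining this with (\ref{two}):
\begin{equation}\label{EP}
1\le\frac{M}{E_v}\le\frac{1+\Phi}{1-\Phi}.
\end{equation}
The number $2(1-\rho)\Phi$ is the depth of the lattice Newtonian potential of the energy distribution $\rho v$. At fixed density, gravitational mass therefore equals energy up to a relative error bounded in terms of the body's own gravitational potential. The constant $G$ is the same for all bodies.

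\section{Conclusion}

A local, finite quantum theory has been given in which the CIC effect provably yields Newton's law. The condensate is interacting and infinite, the contaminants may have any finite strength, and mass agrees with energy for weakly self-gravitating bodies.

The result differs from the picture in \cite{Osh} in two ways. First, the $1/r$ term comes from the coherent deformation $u_{\rm cl}$ of the condensate. Fluctuations change the charges, but any further Casimir force lies within the error term of (\ref{main}). Second, a gap produces Yukawa screening. The logarithmic repulsion proposed there for a massive field does not occur in this model.

Several limits remain. The contaminants are static, so (\ref{EP}) makes no statement about inertia. The proof requires zero temperature and the $SU(2)$ symmetry of $H_0$. For contaminants other than potentials it may omit a null set of condensate states, and the exponent $7/6$ is not claimed to be optimal. Finally, the force is scalar and the lattice defines a rest frame, so neither a spin-2 field nor Einstein's equations are obtained.

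\begin{thebibliography}{99}
\bibitem{Osh} A. Oshmyansky, \emph{A proposed alternative low energy quantum field theory of gravity based on a Bose-Einstein condensate effect}, arXiv preprint (March 2007).
\bibitem{FG} F. Ferrer and J. A. Grifols, Phys. Rev. D \textbf{63}, 025020 (2001).
\bibitem{PP} G. Panochko and V. Pastukhov, J. Phys. A \textbf{54}, 085001 (2021).
\bibitem{BK} L. Berezhiani and J. Khoury, \emph{Emergent long-range interactions in Bose-Einstein condensates}, arXiv:1812.09332.
\bibitem{DSE} M. Drescher, M. Salmhofer and T. Enss, \emph{Medium-induced interaction between impurities in a Bose-Einstein condensate}, arXiv:2303.01916.
\bibitem{FHE} K. Fujii, M. Hongo and T. Enss, Phys. Rev. Lett. \textbf{129}, 233401 (2022).
\bibitem{MM} T. Matsubara and H. Matsuda, Prog. Theor. Phys. \textbf{16}, 569 (1956).
\bibitem{BFS} V. Bach, J. Fr\"ohlich and I. M. Sigal, Adv. Math. \textbf{137}, 299 (1998).
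\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A \textbf{16}, 1782 (1977).
\bibitem{CGS} M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. \textbf{339}, 279 (2015).
\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press (2010), Chapter 2.
\bibitem{Suhl} H. Suhl, Phys. Rev. \textbf{109}, 606 (1958).
\bibitem{Nak} T. Nakamura, Prog. Theor. Phys. \textbf{20}, 542 (1958).
\bibitem{HT} H. Hiyane and H. Tajima, \emph{Tunable mediated interactions near spontaneous symmetry breaking: from Yukawa to Coulomb and Dzyaloshinskii-Moriya interactions}, arXiv:2608.23954.
\bibitem{Ear} D. M. Eardley, Astrophys. J. \textbf{196}, L59 (1975).
\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22}, 521 (2009).
\bibitem{MVK} B. Meerson, A. Vilenkin and P. L. Krapivsky, \emph{Survival of a static target in a gas of diffusing particles with exclusion}, arXiv:1406.3502.
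\bibitem{AM} T. Agranov and B. Meerson, \emph{Survival, absorption and escape of interacting diffusing particles}, arXiv:1806.02114.
\end{thebibliography}

\end{document}
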